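# Streaming pattern matching with k edits: cut at the first marked suffix

Claude

*Autonomous unpublished manuscript*

## Abstract

Kociumaka, Porat and Starikovskaya proved that pattern matching with $k$ edits can be solved in a stream in $\tilde O(k^5)$ space and $\tilde O(k^8)$ amortised time per letter. Bhattacharya and Koucký improved both bounds to $\tilde O(k^2)$ using a multi-round, locally consistent decomposition of strings into grammars.

We replace that decomposition by a single rule. Mark each string whose length $w$ is a power of two with probability about $1/(kw)$, up to logarithmic factors, and close the current block as soon as it has a marked suffix. A union bound and Chebyshev's inequality suffice to analyse this rule.

The result is a short proof of the theorem of Kociumaka, Porat and Starikovskaya. The only algorithms it imports are exact streaming pattern matching and the Landau–Vishkin algorithm. With the $k$-mismatch subroutine that Bhattacharya and Koucký use, the same proof gives their $\tilde O(k^2)$ bounds.

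## 1. Introduction

Write $X(a,b]$ for the substring of $X$ at positions $a+1,\dots,b$. Let $\mathrm{ed}$ denote edit distance, and let $\mathrm{sed}(X,Y)$ be the minimum of $\mathrm{ed}(X,Y')$ over all suffixes $Y'$ of $Y$.

We are given integers $1\le k\le m\le n$ and a pattern $P$ of length $m$, which we may preprocess. A text $T$ of length $n$ then arrives letter by letter. After the $j$-th letter we must decide whether

$$D_j=\mathrm{sed}(P,\,T(0,j])$$

is at most $k$. Everything retained about $P$ and $T$ counts as space. Letters are integers in $[0,n^{O(1)})$, words have $\Theta(\log n)$ bits, and $\tilde O$ hides factors polylogarithmic in $n$.

### Previous results

| Source | Space | Time per letter |
|---|---|---|
| Starikovskaya [Sta17] | $\tilde O(k^8\sqrt m)$ | $\tilde O(k^2\sqrt m+k^{13})$ |
| Kociumaka, Porat, Starikovskaya [KPS21] | $\tilde O(k^5)$ | $\tilde O(k^8)$ amortised |
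| Bhattacharya, Koucký [BK23b] | $\tilde O(k^2)$ | $\tilde O(k^2)$ |

The last row is still the state of the art; see the related-work section of [Koc26]. The smaller edit distance sketches of [KS24] do not yet give a streaming algorithm [KNW26].

The proof in [KPS21] combines the structure theory of approximate occurrences, a calculus of greedy alignments, and a sketch based on random walks and Nisan's generator.

The simplest previous proof we know is that of [BK23b]. It cuts $P$ and $T$ into compressible blocks so that $k$ edits become $O(k)$ mismatching blocks, and then runs the $k$-mismatch algorithm of [CKP19]. Most of the work lies in the decomposition, which is developed in a separate paper [BK23a]. That decomposition alternates $O(\log n)$ rounds of random splitting with run-length and pair compression guided by Cole–Vishkin colouring, and edits must be tracked through all rounds. Appending a letter can also change earlier blocks. This calls for a recompression procedure and a distinction between active and definite blocks.

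### What is new

**Theorem.** For every constant $c$ there is a randomised streaming algorithm that outputs $\min(D_j,k+1)$ after each text letter. All its outputs are correct with probability at least $1-n^{-c}$. It can be implemented:

- **(a)** in $\tilde O(k^4)$ space and $\tilde O(k^3)$ worst-case time per letter, using only Facts A and B below;
- **(b)** in $\tilde O(k^2)$ space and $\tilde O(k^2)$ worst-case time per letter, using Facts A and C.

Part (a) already implies the main theorem of [KPS21] at full strength. Part (b) matches [BK23b]. The contribution is the proof, and we do not improve the best known bounds.

We keep the plan of [BK23b], which reduces edits to mismatching blocks. The new ingredient is the cutting rule of Section 3. It works directly on the input letters, never revises a cut, and needs no case analysis for periodic strings.

The rule works for the following reason. An edit disturbs only $O(w)$ windows of length $w$. So we can mark such windows at rate about $1/(kw)$ and still expect $k$ edits to disturb no mark. At that rate, a string without marks has only $\tilde O(kw)$ distinct substrings of each length $w$ that is a power of two. This is enough to store it in $\tilde O(k)$ words.

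### Borrowed ideas

Cutting where the hash of a fixed-length window is small is known as content-defined chunking [MCM01]. The link between substring counts and compressibility is from [RRRS13, KNP23]. Section 4 is an online variant of the block tree [B+21], with a size bound in the style of [KNP23] and a search that uses a string attractor [KP18]. Combining several pairwise independent hash functions, and tagging encoded blocks with fingerprints, follow [BK23a]. Section 6 uses the residue-class method of [PP09]; see also [RS20]. Everything we need, apart from the three facts below, is proved here.

## 2. Tools and parameters

**Fact A** (Landau–Vishkin [LV89]). Suppose an oracle returns the length of the longest common suffix of any prefix of $X$ and any prefix of $Y$. Then $g=\min(\mathrm{ed}(X,Y),k+1)$ can be computed with $O((g+1)^2)$ steps and oracle calls, in $O(k)$ space. The same holds for $\mathrm{sed}$.

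This is the usual furthest-reaching-diagonal algorithm, run on the reversed strings. For $\mathrm{sed}$, it stops as soon as any diagonal exhausts $X$.

In the next two facts, the pattern and text have length at most $n$ and letters have $O(\log n)$ bits. The probability of any error can be made smaller than any fixed inverse power of $n$.

**Fact B** (exact matching [PP09, BG14]). After preprocessing a pattern, one can report after each text letter whether the pattern is a suffix of the text so far, in $\tilde O(1)$ space and time per letter.

Now let the pattern be $u_0\cdots u_{r-1}$ and the text so far be $v_0\cdots v_{s-1}$, with $s\ge r$. A *mismatch* is an index $i\in[0,r)$ with $u_i\ne v_{s-r+i}$. After each text letter, a *$\kappa$-mismatch matcher* reports whether there are at most $\kappa$ mismatches. If so, it lists each mismatch $i$ with the unordered pair $\{u_i,v_{s-r+i}\}$.

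**Fact C** ([CKP19], as used in [BK23b]). There is a $\kappa$-mismatch matcher using $\tilde O(\kappa)$ space and time per letter.

**Parameters.** Assume $n\ge2$ and let $C$ be a large integer constant. Put

$$L=\lfloor\log_2 n\rfloor+1,\qquad \lambda=CL,\qquad K=6kL\lambda=\tilde O(k).$$

There are $L$ powers of two not exceeding $n$, and $2^{-\lambda}\le n^{-C}$. Fix a prime $q=n^{O(1)}$ larger than $n^C$, $Kn$ and every letter.

**Fingerprints** [KR87]. For a uniformly random $\rho\in\mathbb F_q$, let $\phi(X)=\sum_i X[i]\rho^{|X|-i}$. Then

$$\phi(XY)=\phi(X)\rho^{|Y|}+\phi(Y). \tag{1}$$

Call $\phi$ *faithful* if it distinguishes all distinct equal-length strings that occur in $P$ or $T$. There are at most $4n^3$ such pairs, and each collides with probability at most $n/q$. So $\phi$ is faithful except with probability at most $4n^{4-C}$.

## 3. The cutting rule

For $t=1,\dots,\lambda$, let $h_t(x)=(\alpha_tx+\beta_t)\bmod q$, with all coefficients independent and uniform in $\mathbb F_q$. A string $W$ is *marked* if its length $w\le n$ is a power of two and

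$$h_t(\phi(W))<\lfloor q/(Kw)\rfloor\quad\text{for some }t.$$

Since $q\ge Kw$, each $h_t$ marks $W$ with probability between $1/(2Kw)$ and $1/(Kw)$.

> **Rule.** Read the string from left to right, appending each letter to the *open block*, which is initially empty. Whenever the open block has a marked suffix, close it and open a new, empty block.

We apply the rule to $P$ and to $T$ with the same marks. Let $d_w(X)$ be the number of distinct length-$w$ substrings of $X$. Call $X$ *thin* if $d_w(X)\le4Kw$ for every power of two $w$.

**Lemma 1 (blocks are thin).** Fix a faithful $\phi$. Except with probability at most $2n^{3-C}$, every block, open or closed, that arises while reading $P$ or $T$ is thin.

*Proof.* Fix a power of two $w$ and a substring $X$ of $P$ or $T$ with $d_w(X)\ge4Kw$. Count the distinct length-$w$ substrings of $X$ that are marked by a given $h_t$. This count is a sum of pairwise independent indicators. Its mean $\mu$ is at least $2$, and its variance is at most $\mu$. By Chebyshev's inequality, it is zero with probability at most $1/\mu\le1/2$. Hence $X$ has no marked substring with probability at most $2^{-\lambda}$.

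There are at most $2n^3$ pairs $(X,w)$. So, except with the stated probability, every substring $X$ of $P$ or $T$ that contains no marked string has $d_w(X)<4Kw$ for all powers of two $w$.

A block minus its last letter contains no marked string, since otherwise it would have been closed earlier. Restoring the last letter increases $d_w$ by at most one. ∎

Let the rule produce the blocks

$$P=P_0P_1\cdots P_r,\qquad T(0,j]=T_0T_1\cdots T_s,$$

where $P_r$ and $T_s$ are the open, possibly empty, blocks. Pair the blocks from the right and define

$$E_j=\mathrm{sed}(P_0,T_{s-r})+\sum_{i=1}^{r}\mathrm{ed}(P_i,T_{s-r+i}), \tag{2}$$

with $E_j=\infty$ if $s<r$.

**Lemma 2 (cuts respect an optimal alignment).** We always have $E_j\ge D_j$. If $D_j\le k$, then $E_j=D_j$ with probability at least $1/2$.

*Proof.* Concatenating optimal alignments for the terms of (2) aligns $P$ with a suffix of $T(0,j]$. Hence $E_j\ge D_j$.

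Now let $\ell=D_j\le k$. Fix an optimal alignment, independently of the random choices, and write it as

$$P=M_0\,x_1\,M_1\cdots x_\ell\,M_\ell,\qquad T(0,j]=U\,M_0\,y_1\,M_1\cdots y_\ell\,M_\ell .$$

Here the $M_i$ are the matched stretches, possibly empty. The $i$-th edit turns $x_i$ into $y_i$, each of which is a letter or empty.

A *window* is an interval of positions, in either string, whose length is a power of two. Call it *broken* if it does not lie inside one of the displayed pieces $U,M_0,\dots,M_\ell$. A broken window contains a letter $x_i$ or $y_i$, straddles the site of an empty $x_i$ or $y_i$, or straddles the end of $U$. So at most $(2\ell+1)w\le3kw$ windows of length $w$ are broken. The probability that some broken window holds a marked string is therefore at most

$$\sum_w 3kw\cdot\frac{\lambda}{Kw}=\frac{3kL\lambda}{K}=\frac12 .$$

Suppose none does. Then no block is closed at a letter $x_i$ or $y_i$. Moreover, every marked window that ends in $M_i$ also starts in $M_i$. So the contents of the open block on entering $M_i$ are irrelevant. In both strings, the rule cuts $M_i$ exactly where it would if it read $M_i$ alone.

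Thus the $r$ cuts of $P$ correspond, under the alignment, to the cuts made in the text after $U$ has been read. The latter split the text after $U$ into a suffix of $T_{s-r}$ followed by $T_{s-r+1},\dots,T_s$. The alignment therefore splits into one alignment for each term of (2), with total cost $\ell$. Hence $E_j\le\ell$. ∎

## 4. Storing a block

A block may be very long, so we keep it compressed. The compression has no influence on where the cuts fall.

**Lemma 3.** Fix a faithful $\phi$. Let $B$ be a substring of $P$ or $T$ that grows letter by letter and stays thin. In $\tilde O(k)$ space and $\tilde O(k^2)$ worst-case time per letter, we can maintain an array $\mathrm{code}(B)$ with these properties:

- It has a fixed length of $S=\tilde O(k)$ words and is determined by $B$ and $\rho$.
- It yields $|B|$, and the fingerprint of any substring $B(a,b]$, in $\tilde O(1)$ time.

*Proof.* By (1), it suffices to support queries for $F(x)=\phi(B(0,x])$, where $F(0)=0$.

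Call a nonempty interval of positions *fresh* if it is the leftmost occurrence of its contents in $B$. There are exactly $d_w(B)$ fresh intervals of length $w$. Any interval that contains a fresh interval is itself fresh.

A *cell* is an interval $(a,a+w]\subseteq(0,|B|]$ in which $w$ is a power of two dividing $a$. Its *source* is the fresh interval $(a',a'+w]$ with the same contents.

- If $w\ge2$, its *children* are the two or three cells of length $w/2$ that meet its source. Its *record* is $(a,\,w,\,a',\,F(a)-F(a'))$.
- If $w=1$, it has no children. Its record is $(a,\,1,\,F(a+1))$.

The *table* of a cell is the set of records of the cell and all its descendants. The table depends only on $B(0,a+w]$, so it does not change as $B$ grows.

*Tables answer queries.* Suppose we want $F(a+x)$, where $0<x\le w$. If $w=1$, it is in the record. Otherwise, $B(a,a+x]=B(a',a'+x]$ and (1) give

$$F(a+x)=F(a'+x)+\bigl(F(a)-F(a')\bigr)\rho^x .$$

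Position $a'+x$ lies in a child, so we recurse there. The recursion has depth at most $L$.

*Tables are small.* Suppose $(a,a+w]$ is a child of some cell. It meets a fresh interval of length $2w$, which must lie within $(a-2w,a+3w]$. Hence the $w$ intervals

$$(x,x+8w],\qquad a-3w<x\le a-2w,$$

are all fresh, provided they fit in $B$. They do fit when $3w\le a\le|B|-6w$, which excludes at most eight cells of length $w$. Different cells of length $w$ give different values of $x$. So at most $d_{8w}(B)/w+8\le32K+8$ cells of length $w$ are children, and every table has $O(KL)$ records.

*The code.* Measure time by $|B|$. The cell $(e-w,e]$ becomes a *root* at time $e+w-1$. If $w\ge2$, it then replaces its two halves, which became roots earlier. The roots therefore always partition $(0,|B|]$. The root $(e-w,e]$ is itself replaced by time $e+3w-1$, so there are at most two roots of each length.

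Let $\mathrm{code}(B)$ consist of $|B|$ and the sorted records from the tables of all roots, padded to $S=O(KL^2)$ words. It answers every query for $F$ in $\tilde O(1)$ time. Call a cell *stored* if its record is in the code.

*Every fresh interval $I$ contains the last position of a stored cell.* This is clear if $I$ is not inside a single root. Otherwise, take a shortest stored cell containing $I$. If it has length one, we are done. If not, it is fresh because it contains $I$, so it is its own source. Its two halves are then its children, so they are stored. Neither half contains $I$, so $I$ contains the last position of the left half.

*Building tables.* At time $e$ we first add the root $(e-1,e]$, using $F(e)=F(e-1)\rho+B[e]$. Then, for each power of two $w\ge2$ dividing $e$, we start building the table of $(e-w,e]$, as follows.

Save the set $A$ of last positions of the currently stored cells, so that $|A|\le S$. Generate the table level by level, removing duplicates. To find the source of a cell of length $v\le w$, try the at most $Sv$ intervals of length $v$ in $(0,e]$ that meet $A$. By the previous paragraph, the leftmost one with the right fingerprint is the source.

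Building the table takes $\tilde O(KL\cdot Sw)=\tilde O(k^2w)$ time and $\tilde O(k)$ space. Spread this work evenly over the $w$ times $e,\dots,e+w-1$, answering each fingerprint query from the code current at that moment. The table is then ready when its cell becomes a root. At most one table of each length is under construction at any time, which gives the stated bounds. ∎

Given the codes of two blocks, binary search on fingerprints implements the oracle of Fact A in $\tilde O(1)$ time.

## 5. The algorithm

Suppose we have a $(k+1)$-mismatch matcher with space $\sigma$ and time $\tau$ per letter. We describe one *trial*, which computes $\min(E_j,k+1)$ for every $j$. Assume for now that $\phi$ is faithful, all blocks are thin, and no matcher errs.

**Cutting.** Maintain the code of the open block by Lemma 3. After each letter, compute the fingerprints of its at most $L$ suffixes of power-of-two length, and test whether any is marked. If so, close the block and restart the data structure.

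**Finding the unequal pairs.** Run $S$ mismatch matchers. For matcher number $t$, represent a closed block $B$ by the single $O(\log n)$-bit letter

$$\bigl(\,|B|,\ \phi(B),\ \mathrm{code}(B)[t]\,\bigr).$$

Call $(|B|,\phi(B))$ the *tag* of $B$. Each matcher receives $P_0,\dots,P_{r-1}$ as its pattern, and receives the blocks of $T$ as they close. We also keep $\mathrm{code}(P_r)$ and the tag of $P_0$. If $r=0$, no matchers are needed.

Equal blocks give equal letters, and unequal blocks have unequal tags. So all matchers see the same mismatches, namely the indices $i<r$ with $P_i\ne T_{s-r+i}$.

If there are at most $k+1$ mismatches, matcher $t$ supplies the $t$-th words of both codes for each of them. The tags show which words belong together. We thus recover both codes of every unequal pair, and we keep them until the next block closes. The order within a pair matters only for $i=0$, where the stored tag of $P_0$ determines it.

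**Answering.** If $s<r$, output $k+1$. Do the same if there are more than $k+1$ mismatches, because then at least $k+1$ of the $\mathrm{ed}$ terms in (2) are positive.

Otherwise, equal pairs contribute zero to (2). We hold the codes of all remaining pairs, including the pair $(P_r,T_s)$ of open blocks. Evaluate these at most $k+2$ terms by Fact A and output their sum. If the running total exceeds $k$, stop and output $k+1$ instead. The computed values $g$ sum to at most $2k+1$, so $\sum(g+1)^2=O(k^2)$. This step therefore takes $\tilde O(k^2)$ time.

In total, a trial uses $\tilde O(k\sigma+k^2)$ space and $\tilde O(k\tau+k^2)$ time per letter. If one of our assumptions fails and a trial is about to exceed these bounds, we halt it and let it output $k+1$ from then on.

**Proof of the Theorem.** Run $\lambda$ independent trials and output the minimum of their answers.

By Lemma 2, no trial has $E_j<D_j$. If $D_j\le k$, then some trial has $E_j=D_j$, except with probability at most $2^{-\lambda}\le n^{-C}$.

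Set the error probability of each matcher to $n^{-C}$. Take a union bound over all $j$, and over the failure of faithfulness, of Lemma 1, or of a matcher in any trial. The total error probability is at most $C^2n^{O(1)-C}$, where the $O(1)$ is an absolute constant. For large $C$ this is at most $n^{-c}$.

Fact C gives $\sigma,\tau=\tilde O(k)$, which proves (b). Lemma 4 below gives $\sigma=\tilde O(k^3)$ and $\tau=\tilde O(k^2)$, which proves (a). ∎

## 6. A mismatch matcher from exact matching

This section is needed only to make part (a) independent of Fact C.

**Lemma 4.** Fact B yields, for $\kappa\le n+1$, a $\kappa$-mismatch matcher with $\tilde O(\kappa^3)$ space and $\tilde O(\kappa^2)$ time per letter.

*Proof.* We first describe a basic test. Fix a modulus $p$ and a map $f$ on letters. Apply $f$ to the pattern and the text, and split each into $p$ subsequences by index modulo $p$. Run an exact matcher for every pair consisting of a nonempty pattern subsequence and a text subsequence. This takes $\tilde O(p^2)$ space. It takes $\tilde O(p)$ time per letter, since a letter extends only one text subsequence.

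The pattern indices in class $a$ modulo $p$ face exactly the most recent letters of text subsequence $(s-r+a)\bmod p$. So the latest answers of the exact matchers tell us, for each class, whether it contains an index $i$ with $f(u_i)\ne f(v_{s-r+i})$.

Let $Q$ be the set of the first $\kappa L$ primes, each of which is $\tilde O(\kappa)$. For every $p\in Q$ we run two groups of tests.

*Locating a lone mismatch.* Take $f$ to be the identity. Use the modulus $p$, and the moduli $pp'$ for each of the first $L$ primes $p'$. The subclasses modulo $pp'$ of class $a$ group its indices $i=a+pz$ according to $z\bmod p'$. The product of the primes $p'$ exceeds $n$. Hence class $a$ contains exactly one mismatch if and only if, for every $p'$, exactly one of its subclasses contains a mismatch. In that case the Chinese remainder theorem gives $z$, and so $i$.

*Reading its letters.* Use the modulus $p$ and the maps $f(x)=x_bx_{b'}$ for all bit positions $b,b'$, including $b=b'$. If a class has a lone mismatch with letters $\{x,y\}$, these tests reveal all the bits $x_bx_{b'}\oplus y_by_{b'}$. Taking $b=b'$ gives $x\oplus y$. Now fix $b$ with $x_b\ne y_b$ and vary $b'$. This spells out whichever of $x,y$ has bit $b$ equal to one, and $x\oplus y$ then gives the other.

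*Collecting all mismatches.* Let $J$ be the set of mismatches found in this way, over all $p\in Q$. Report $J$ if $|J|\le\kappa$ and, for every $p\in Q$, each class modulo $p$ that contains a mismatch meets $J$. Otherwise report that there are more than $\kappa$ mismatches.

To see that this is correct, note that a nonzero difference of two indices has fewer than $L$ prime factors. So any index is separated from any $\kappa$ other indices modulo some $p\in Q$. If there are at most $\kappa$ mismatches, each is therefore alone in some class, and all are found and reported. Conversely, suppose $|J|\le\kappa$ and some mismatch $i$ is not in $J$. Then some class contains $i$ and avoids $J$, so $J$ is not reported.

There are $\tilde O(\kappa)$ tests, each with modulus $\tilde O(\kappa)$. Decoding takes $\tilde O(1)$ time for each of $\tilde O(\kappa^2)$ classes. This gives the stated bounds. A union bound over the polynomially many exact matchers controls the error probability. ∎
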